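\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\n}{\mathbf{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}

\title{Group topologies with prescribed iterated\\ von Neumann radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iterating the von Neumann radical of an abelian topological group $G$ yields a transfinite series
$G\supseteq\n(G)\supseteq\n(\n(G))\supseteq\cdots$. In this paper, we characterize the chains of
subgroups that arise in this way from a Hausdorff group topology, with no restriction on the group or
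on the length of the chain. The characterization consists of two conditions on indices of subgroups.
We also show that such a chain arises from a topology determined by a $T$-sequence if and only if the
term prescribed for $\n(G)$ is countable. In particular, every ordinal is the length of such a series,
and every countable ordinal is attained by a $T$-sequence in $\Q$.
\end{abstract}

\section{Introduction}

The {\em von Neumann radical} $\n(G)$ of an abelian topological group $G$ is the intersection of the
kernels of its continuous characters $G\rightarrow\T=\mathbb{R}/\Z$. Every continuous character of $G$
vanishes on $\n(G)$, and yet $\n(G)$ may have many continuous characters of its own.

Recall from Zelenyuk and Protasov \cite{ZP} that $\{u_k\}\subseteq G$ is a {\em $T$-sequence} if it
converges to $0$ in some Hausdorff group topology on $G$. We write $G\{u_k\}$ for $G$ with the finest
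such topology.

\begin{example}\label{ex:Luk}
Let $p$ be an odd prime and $0\neq x\in\Z(p^\infty)$. Luk\'acs \cite{Luk} constructed a $T$-sequence
$\{u_k\}$ such that $G=\Z(p^\infty)\{u_k\}$ satisfies $\n(G)=\langle x\rangle$. This subgroup is finite,
and so $\n(\n(G))=\{0\}\neq\n(G)$.
\end{example}

Luk\'acs asked which abelian groups admit a $T$-sequence whose radical is finite and non-trivial, and
which admit one with $\n(\n(G))\neq\n(G)$. The first question and its generalizations are by now well
understood. Nguyen \cite{Ngu} treated $\Z(2^\infty)$, and Gabriyelyan \cite{Gab1} showed that the answer
consists of the infinite groups that are not torsion-free. Gabriyelyan then determined the finitely
generated, the countable and the bounded subgroups that can serve as the radical \cite{Gab2,Gab3}.
Finally, Dikranjan and Shakhmatov \cite{DS3} proved that a subgroup $H$ of an abelian group $G$ equals
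$\n(G,\tau)$ for some Hausdorff group topology $\tau$ if and only if $mH=\{0\}$ for every integer $m$
such that $mG$ is finite. As for the second question, Gabriyelyan \cite{Gab1} showed that
$\n(\n(G))\neq\n(G)$ precisely when some continuous character of $\n(G)$ has no continuous extension to
$G$, and that this never happens on $\Z$.

These results concern the first steps of a transfinite process. Put $\n^0(G)=G$,
$\n^{\alpha+1}(G)=\n(\n^\alpha(G))$, and $\n^\delta(G)=\bigcap_{\alpha<\delta}\n^\alpha(G)$ for limit
ordinals $\delta$, always using the subgroup topology. We call $\{\n^\alpha(G)\}$ the
{\em von Neumann series} of $G$. Its {\em length} is the least $\ell$ such that
$\n^{\ell+1}(G)=\n^\ell(G)$.

\begin{problem}\label{prob:all}
Which chains of subgroups of an abelian group $G$ are the von Neumann series of a Hausdorff group
topology on $G$?
\end{problem}

\begin{problem}\label{prob:T}
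Which of them are the von Neumann series of $G\{u_k\}$ for a $T$-sequence $\{u_k\}$?
\end{problem}

We solve both problems completely. All groups below are abelian. By a {\em chain} in $G$ we mean a
non-increasing family $\{H_\alpha\}$ of subgroups, indexed by the ordinals, such that $H_0=G$ and
$H_\delta=\bigcap_{\alpha<\delta}H_\alpha$ for limit $\delta$. We add a symbol $\infty$, and set
$H_\infty=H_{\infty+1}=\{0\}$, whether or not the chain reaches $\{0\}$. For subgroups $A$ and $B$, we
write $[A:B]=|A/(A\cap B)|$; it is not assumed that $B\subseteq A$. A chain is {\em admissible} if for
every $m\in\Z$, every ordinal $\alpha$, and every $\beta$ that is an ordinal or $\infty$,
\begin{gather}
[mH_\alpha:H_\beta]\text{ is finite}\quad\Longrightarrow\quad mH_{\alpha+1}\subseteq H_{\beta+1},
\tag{F}\\
[mH_{\alpha+1}:H_{\beta+1}]\leq 2^{2^{[mH_\alpha:H_\beta]}}. \tag{C}
\end{gather}
Our main result is that {\em a chain is the von Neumann series of a Hausdorff group topology if and only
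if it is admissible} (Theorem~\ref{thm:main}). The theorem of Dikranjan and Shakhmatov is the special
case of certain chains of length at most two (Remark~\ref{rem:DS}).

The paper is organized as follows. In section~\ref{sect:nec}, we show that (F) and (C) are necessary.
Section~\ref{sect:chains} is algebraic: it attaches to an admissible chain a family of quotients of $G$,
chosen so that few of them involve any given small piece of the chain. In section~\ref{sect:dense},
these quotients are mapped into groups of measurable functions in such a way that all the $H_\alpha$
have prescribed closures (Theorem~\ref{thm:dense}). Section~\ref{sect:main} contains the solution of
Problem~\ref{prob:all}. In section~\ref{sect:T}, we solve Problem~\ref{prob:T} (Theorem~\ref{thm:T}),
and deduce the answer to the second question of Luk\'acs, as well as the existence of series of every
length.

\section{Radicals of closed subgroups}\label{sect:nec}

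In this section, we compare the radical of a group with that of a closed subgroup. For $z\in\T$, we
denote by $\|z\|\in[0,\frac12]$ its distance from $0$.

\begin{proposition}\label{prop:index}
Let $K$ be a closed subgroup of a topological group $A$, and put $\kappa=[A:K]$.
\begin{enumerate}
\item[\rm(a)] If $K$ is open, in particular if $\kappa$ is finite, then $\n(A)=\n(K)$.
\item[\rm(b)] If $\kappa$ is infinite, then $[\n(A):\n(K)]\leq 2^{2^\kappa}$.
\end{enumerate}
\end{proposition}

\begin{proof}
One always has $\n(K)\subseteq\n(A)$. Statement (a) is well known (cf.~\cite{Gab1}): the characters of
the discrete group $A/K$ separate its points, and every algebraic extension to $A$ of a continuous
character of $K$ is continuous.

(b) Given a continuous character $\chi$ of $K$, extend it to a homomorphism
$\tilde\chi\colon A\rightarrow\T$, and pick neighborhoods $A=U_1\supseteq U_2\supseteq\cdots$ of $0$
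such that $\|\chi\|\leq 1/n$ on $K\cap(U_n-U_n)$. For a coset $c\in A/K$, the closures of the sets
$\tilde\chi(c\cap U_n)$ are compact, nested, and of diameter at most $1/n$. Let $f_\chi(c)$ be a point
common to all the non-empty ones. Then
\begin{equation}\label{eq:germ}
\|\tilde\chi(a)-f_\chi(a+K)\|\leq 1/n\qquad\text{for every }a\in U_n.
\end{equation}
If $f_\chi=f_{\chi'}$, then $\tilde\chi-\tilde\chi'$ is continuous on $A$ by (\ref{eq:germ}), and so
$\chi$ and $\chi'$ agree on $K\cap\n(A)$. There are only $2^\kappa$ functions $A/K\rightarrow\T$. Thus,
the continuous characters of $K$ have at most $2^\kappa$ restrictions to $K\cap\n(A)$, and
$(K\cap\n(A))/\n(K)$ embeds into $\T^{2^\kappa}$. Since $[\n(A):K]\leq\kappa$, the statement follows.
\end{proof}

\begin{corollary}\label{cor:nec}
The von Neumann series $\{H_\alpha\}$ of a Hausdorff group is admissible.
\end{corollary}

\begin{proof}
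Each $H_\beta$ is closed, including $H_\infty$. So $K=\{a\in H_\alpha\mid ma\in H_\beta\}$ is a closed
subgroup of $H_\alpha$, and its index is $[mH_\alpha:H_\beta]$. Multiplication by $m$ maps $K$
continuously into $H_\beta$, and thus $m\,\n(K)\subseteq H_{\beta+1}$. Therefore,
$[mH_{\alpha+1}:H_{\beta+1}]\leq[\n(H_\alpha):\n(K)]$, and Proposition~\ref{prop:index} yields (F)
and (C).
\end{proof}

\section{Admissible chains}\label{sect:chains}

In this section and the next, $\{H_\alpha\}$ is a fixed admissible chain in $G$, and $\kappa$ and
$\lambda$ are infinite cardinals. For $x\in G$, let $v(x)$ be the ordinal $\xi$ such that
$x\in H_\xi\setminus H_{\xi+1}$. If there is none, that is, if $x\in H_\alpha$ for all ordinals
$\alpha$, we put $v(x)=\infty$.

A {\em level} is either $\infty$ or an ordinal $\beta\geq1$ such that $H_\beta\neq H_{\beta+1}$. A
{\em block} of level $\beta$ is a pair $b=(\beta,\kappa)$, where $\kappa$ is an infinite cardinal of the
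form $[mH_\alpha:H_\beta]$. For fixed $m$ and $\beta$, this index is a non-increasing function of
$\alpha$, and so it takes finitely many values. Hence, there are only countably many blocks of each
level.

Given integers $e_b(\alpha)\geq0$ for a block $b=(\beta,\kappa)$ and all ordinals $\alpha$, we put
\begin{equation}
N_b=H_\beta+\sum_\alpha e_b(\alpha)H_\alpha,\qquad
N_b^+=H_{\beta+1}+\sum_\alpha e_b(\alpha)H_{\alpha+1}\subseteq N_b,
\end{equation}
and say that $b$ is {\em $\lambda$-active at $\alpha$} if $[mH_\alpha:N_b]=\lambda$ for some $m\in\Z$.
As usual, $0\mid m$ means that $m=0$.

\begin{theorem}\label{thm:blocks}
One can choose integers $e_b(\alpha)\geq0$ and subgroups $Q_b\subseteq G$, for all blocks
$b=(\beta,\kappa)$, such that:
\begin{enumerate}
\item[\rm(a)] if $e_b(\alpha)\nmid m$, then $[mH_\alpha:N_b]=[mH_\alpha:H_\beta]\geq\kappa$;
\item[\rm(b)] at most $\lambda^+$ blocks are $\lambda$-active at any given ordinal, and a block of level
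$\beta\neq\infty$ is $\lambda$-active at no more than $\lambda$ ordinals;
\item[\rm(c)] $[Q_b:N_b^+]\leq2^{2^\kappa}$, and if $\beta=\infty$, then $|Q_b|\leq\kappa$;
\item[\rm(d)] every non-zero $x\in H_1$ belongs to $Q_b\setminus N_b^+$ for some block $b$ of level
$v(x)$.
\end{enumerate}
\end{theorem}

The estimates in (b) are what allows us to treat chains of arbitrary length. The proof requires three
lemmas. For a subgroup $N\subseteq G$, put
\[
S_\lambda(N)=N+\sum\{mH_\alpha\mid [mH_\alpha:N]<\lambda\}.
\]

\begin{lemma}\label{lem:finite}
Among the pairs $(\alpha,m)$ with $[mH_\alpha:N]<\lambda$, there are finitely many, $(\alpha_i,m_i)$,
such that every other one satisfies $\alpha\geq\alpha_i$ and $m_i\mid m$ for some $i$. In particular,
$[S_\lambda(N):N]<\lambda$.
\end{lemma}

\begin{proof}
The sets $\{m\mid[mH_\alpha:N]<\lambda\}$ are ideals of $\Z$, and they increase with $\alpha$. Thus, they
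take finitely many values $m_i\Z$. Let $\alpha_i$ be the first ordinal at which $m_i\Z$ occurs.
\end{proof}

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[\rm(a)] For each ordinal $\xi$, at most $\lambda$ ordinals $\alpha$ satisfy
$1<[mH_\alpha:H_\xi]\leq\lambda$ for some $m$.
\item[\rm(b)] For each subgroup $Z\subseteq G$, at most $\lambda^+$ ordinals $\xi\in v(Z)$ satisfy
$[Z:H_\xi]\leq\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that elements on which $v$ takes distinct values below $\xi$ are distinct modulo $H_\xi$.

(a) We may fix $m$. For each $\alpha$ in question, pick $x_\alpha\in mH_\alpha$ with
$\gamma=v(x_\alpha)$ least possible. Then $\gamma<\xi$ and $mH_\alpha\subseteq H_\gamma$, and so
$mH_{\alpha+1}\subseteq H_{\gamma+1}$ by (F). Thus, $v(x_\alpha)$ is strictly increasing in $\alpha$, and
the $x_\alpha$ are distinct modulo $H_\xi$. They all lie in $mH_{\alpha_0}$, where $\alpha_0$ is the
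first of the ordinals in question, and $[mH_{\alpha_0}:H_\xi]\leq\lambda$.

(b) Each such $\xi$ has at most $\lambda$ predecessors in $v(Z)$.
\end{proof}

We call a set $M$ of ordinals {\em $\lambda$-closed} if it has the following properties:
\begin{enumerate}
\item[(M1)] if $\xi\in M$, then $\xi+1\in M$;
\item[(M2)] if $\xi\in M$ and $1<[mH_\alpha:H_\xi]\leq\lambda$ for some $m$, then $\alpha\in M$;
\item[(M3)] if $Z=m_1H_{\alpha_1}+\cdots+m_nH_{\alpha_n}$ with $\alpha_i\in M$, then $M$ contains every
ordinal $\xi\in v(Z)$ such that $[Z:H_\xi]\leq\lambda$.
\end{enumerate}
Let $M(\alpha,\lambda)$ be the smallest $\lambda$-closed set containing $\alpha$. By
Lemma~\ref{lem:count}, $|M(\alpha,\lambda)|\leq\lambda^+$. A $\lambda'$-closed set is $\lambda$-closed
for $\lambda\leq\lambda'$, and so
\begin{equation}\label{eq:mono}
\lambda\leq\lambda'\ \text{ and }\ \alpha\in M(\alpha',\lambda')\quad\Longrightarrow\quad
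M(\alpha,\lambda)\subseteq M(\alpha',\lambda').
\end{equation}

\begin{lemma}\label{lem:split}
Let $M$ be $\lambda$-closed, and let $\beta\notin M$ be an ordinal. Suppose that
$y_0+\cdots+y_n\in H_\beta$, where $y_i\in m_iH_{\alpha_i}$ and $[m_iH_{\alpha_i}:H_\beta]\leq\lambda$
for each $i$. Then $\sum_{\alpha_i\in M}y_i\in H_{\beta+1}$.
\end{lemma}

\begin{proof}
Put $z=\sum_{\alpha_i\in M}y_i$ and $Z=\sum_{\alpha_i\in M}m_iH_{\alpha_i}$, and assume that
$\xi=v(z)\leq\beta$. Since $[Z:H_\xi]\leq[Z:H_\beta]\leq\lambda$, one has $\xi\in M$ by (M3). Thus,
$\xi+1\leq\beta$, and $\xi+1\in M$ by (M1). If $\alpha_i\notin M$, then
$[m_iH_{\alpha_i}:H_{\xi+1}]\leq\lambda$ and (M2) force this index to be $1$, so that
$y_i\in H_{\xi+1}$. The sum of all the $y_i$ lies in $H_{\xi+1}$ too. Hence $z\in H_{\xi+1}$, contrary
to $v(z)=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Fix a block $b=(\beta,\kappa)$. By the {\em size} of a pair $(\alpha,m)$ we mean
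$r=[mH_\alpha:H_\beta]$. Call the pair {\em negligible} if
\[
r<\kappa,\qquad\text{or}\qquad r\geq\kappa,\ \ \beta\neq\infty\ \text{ and }\ \beta\notin M(\alpha,r).
\]
For fixed $\alpha$, the cardinals $r$ with this property include the finite ones, and they form an
initial segment by (\ref{eq:mono}). Therefore, the integers $m$ such that $(\alpha,m)$ is negligible
form an ideal. Let $e_b(\alpha)$ be its non-negative generator.

(a) Let $(\alpha,m)$ be a non-negligible pair, of size $\lambda\geq\kappa$. We claim that
\begin{equation}\label{eq:meet}
mH_\alpha\cap N_b\subseteq S_\lambda(H_\beta).
\end{equation}
This is clear if $\beta=\infty$, so suppose that $\beta$ is an ordinal; then $\beta\in M(\alpha,\lambda)$.
Given $y_0\in mH_\alpha\cap N_b$, there are negligible pairs $(\alpha_i,m_i)$ and elements
$y_i\in m_iH_{\alpha_i}$ ($1\leq i\leq n$) such that $y_0+y_1+\cdots+y_n\in H_\beta$. Take $n$ least
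possible. Assume that one of these pairs has size at least $\lambda$, and let $(\alpha_1,m_1)$ have the
largest size $\lambda_1$. Then $\beta\notin M:=M(\alpha_1,\lambda_1)$, and consequently $\alpha\notin M$
by (\ref{eq:mono}). By Lemma~\ref{lem:split}, the terms with $\alpha_i\in M$ can be deleted from the sum.
They include $y_1$ but not $y_0$, contrary to the minimality of $n$. This proves (\ref{eq:meet}). Now
\[
\lambda=[mH_\alpha:N_b]\cdot[mH_\alpha\cap N_b:H_\beta],
\]
and the second factor is less than $\lambda$ by Lemma~\ref{lem:finite}. Hence, the first equals
$\lambda$.

(b) If $[mH_\alpha:N_b]=\lambda$, then $(\alpha,m)$ is not negligible, and its size is $\lambda$ by (a).
So $\beta\in M(\alpha,\lambda)\cup\{\infty\}$, which gives the first estimate. The second follows from
Lemma~\ref{lem:count}(a).

(c) For a level $\beta$, put
\[
R_\lambda=H_{\beta+1}+\sum\{mH_{\alpha+1}\mid[mH_\alpha:H_\beta]<\lambda\},
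\]
and let $Q_b=R_{\kappa^+}$. By Lemma~\ref{lem:finite}, $Q_b$ is the sum of $H_{\beta+1}$ and finitely
many groups $m_iH_{\alpha_i+1}$ with $[m_iH_{\alpha_i}:H_\beta]\leq\kappa$. The first bound follows from
(C), and the second from $H_{\alpha_i+1}\subseteq H_{\alpha_i}$.

(d) Put $\beta=v(x)$. By (F), $R_\omega=H_{\beta+1}$, and so $x\notin R_\omega$. On the other hand,
$x\in H_1\subseteq R_\lambda$ for $\lambda>|G|$. Let $\kappa$ be the least infinite cardinal such that
$x\in R_{\kappa^+}$. Membership in $R_\kappa$ involves only finitely many summands, and thus
$x\notin R_\kappa$. In particular, $R_\kappa\neq R_{\kappa^+}$, so $b=(\beta,\kappa)$ is a block, and
$x\in Q_b$.

If $\beta=\infty$, then $N_b^+=R_\kappa$, and we are done. Otherwise, assume that $x\in N_b^+$, and write
$x\equiv y_1+\cdots+y_n$ modulo $H_{\beta+1}$, where $y_i\in m_iH_{\alpha_i+1}$, the pairs
$(\alpha_i,m_i)$ are negligible, and $n$ is least possible. Let $(\alpha_1,m_1)$ have the largest size
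$\lambda_1$. Since $x\notin R_\kappa$, one has $\lambda_1\geq\kappa$, and so
$\beta\notin M(\alpha_1,\lambda_1)$. As $\sum y_i\in H_\beta$, Lemma~\ref{lem:split} provides a non-empty
set of terms whose sum lies in $H_{\beta+1}$. Deleting them contradicts the minimality of $n$.
\end{proof}

\section{Homomorphisms into groups of measurable functions}\label{sect:dense}

Let $L$ be the group of measurable functions $[0,1]\rightarrow\T$, modulo equality almost everywhere,
with the norm $\|f\|=\int_0^1\|f(s)\|\,ds$. It is complete and separable, and we identify $\T$ with its
subgroup of constant functions. For a group $A$ and $e\geq0$, put $A[e]=\{a\in A\mid ea=0\}$; thus,
$A[0]=A$. For $y=(y_j)\in L^{2^\kappa}$, put $\|y\|=\sup_j\|y_j\|\leq\frac12$.

\begin{lemma}\label{lem:D}
There is a subgroup $D_\kappa\subseteq L^{2^\kappa}$, complete and of density at most $\kappa$ with
respect to this norm, such that for all $n\geq1$ and $e\geq0$:
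\begin{enumerate}
\item[\rm(a)] every $y\in D_\kappa$ equals $nu$ for some $u\in D_\kappa$ with
$\|u\|\leq2\|y\|/n\leq1/n$;
\item[\rm(b)] every $y\in D_\kappa[e]$ is a sum of $n$ elements of $D_\kappa[e]$ of norm at most $1/n$;
\item[\rm(c)] $D_\kappa[e]$ is dense in $L[e]^{2^\kappa}$ in the product topology.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{Eng}, a product of $2^\kappa$ separable
spaces has a dense subset of cardinality at most $\kappa$. Pick one in each $L[e]^{2^\kappa}$. Let $y/n$
be obtained from $y$ by representing all values in $(-\frac12,\frac12]$ and dividing them by $n$, so
that $\|y/n\|=\|y\|/n$. There is a subgroup $D^0$ of cardinality at most $\kappa$ that contains the
chosen dense sets, and is closed under the maps $y\mapsto y/n$ and under multiplication by the indicator
functions of intervals with rational endpoints. Let $D_\kappa$ be its norm closure. Then (c) is clear,
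and (b) follows by cutting $[0,1]$ into $n$ equal intervals. For (a), write $y$ as the sum of a series
of elements $z_i\in D^0$ with $\sum\|z_i\|\leq2\|y\|$, and put $u=\sum z_i/n$.
\end{proof}

For a block $b=(\beta,\kappa)$, we write $D_b$ for $D_\kappa$ with its norm topology. The rest of this
section is devoted to the following result, where $e_b(\alpha)$ and $N_b$ are as in
Theorem~\ref{thm:blocks}.

\begin{theorem}\label{thm:dense}
There are homomorphisms $\theta_b\colon G\rightarrow D_b$ with $\theta_b(N_b)=\{0\}$ such that for every
ordinal $\alpha$, the map $a\mapsto(\theta_b(a))_b$ sends $H_\alpha$ onto a dense subgroup of
$\prod_bD_b[e_b(\alpha)]$.
\end{theorem}

We need a lemma of Kronecker--Weyl type. Results of this kind for powers of $\T$ were obtained by
Dikranjan and Shakhmatov \cite{DS1,DS2}, and Melleray and Tsankov \cite[Proposition~2.4]{MT} used Baire
category to map countable groups densely into $L$. We include a proof of the version required here.

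\begin{lemma}\label{lem:ext}
Let $D=D_\kappa$, let $A$ be a group of cardinality $\lambda\geq\kappa$, and let $A_0$ be a subgroup with
$|A_0|<\lambda$, trivial if $\lambda=\omega$. Suppose that we are given at most $\lambda$ pairs $(V,n)$,
where $V\subseteq A$, $n\geq0$, and for every $k\in\Z$ the set $kV=\{ka\mid a\in V\}$ satisfies
\begin{equation}\label{eq:large}
|kV|<\lambda\quad\Longleftrightarrow\quad n\mid k.
\end{equation}
Then every homomorphism $A_0\rightarrow D$ extends to a homomorphism $\theta\colon A\rightarrow D$ such
that for each of these pairs:
\begin{enumerate}
\item[\rm(a)] if $n=0$, then $\theta(V)$ is dense in $D$;
\item[\rm(b)] if $n>0$, $p$ is a prime divisor of $n$, and $q$ is the largest power of $p$ that divides
$n$, then the closure of $\theta(\frac nq(V-V))$ contains $D[q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D$ and its subgroups have density at most $\lambda$, the conclusion amounts to at most $\lambda$
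requirements of the following form: some element of $V$ (respectively, of $\frac nq(V-V)$) is mapped to
a point at distance less than $1/t$ from $y$. Here $t\geq1$ is an integer, and $y\in D$ (respectively,
$y\in D[q]$). Note that $D$ is divisible, so a homomorphism from a subgroup of $A$ to $D$ always extends
to $A$.

Let $B\subseteq A$ be a subgroup that is finitely generated if $\lambda=\omega$, and of cardinality less
than $\lambda$ otherwise. Let $\sigma\colon B\rightarrow D$ be a homomorphism. In the following two
cases, a given requirement can be met by extending $\sigma$ to one more generator.

{\em Case 1: $n>0$.} There are $a,a'\in V$ such that $na=na'$ and $\frac np(a-a')\notin B$, because
otherwise $|\frac npV|\leq|nV|\cdot|B[p]|<\lambda$. The element $w=\frac nq(a-a')$ has order $q$, and
$\langle w\rangle\cap B=\{0\}$. Thus, we may send $w$ to $y$.

{\em Case 2: $n=0$ and $t!\,V\not\subseteq B$.} Pick $a\in V$ with $t!\,a\notin B$, and let $k>t$ be its
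order modulo $B$. If $k$ is infinite, send $a$ to $y$. Otherwise, send it to $y+u$, where
$ku=\sigma(ka)-ky$ and $\|u\|\leq1/k$.

If $\lambda>\omega$, there are no other cases, and a recursion of length $\lambda$ starting from $A_0$
meets all requirements.

Let $\lambda=\omega$. The space $\hom(A,D)\subseteq D^A$ is completely metrizable, and each requirement
defines an open subset of it. By Baire's theorem, it suffices to show that this subset is dense. Let
$\sigma\in\hom(A,D)$, let $E\subseteq A$ be finite, and put $B=\langle E\rangle$. In Cases 1 and 2, the
requirement can be met without changing $\sigma$ on $B$. In the remaining case, $n=0$ and $t!\,V$ is an
infinite subset of $B$, and so some homomorphism $\pi_0\colon B\rightarrow\Z$ is unbounded on it. Put
$\pi(a)=\pi_0(t!\,a)$ on the subgroup $B'=\{a\in A\mid t!\,a\in B\}$, which contains $B$ and $V$. Pick
$w\in V$ with $|\pi(w)|$ large, and $u\in D$ such that $\pi(w)u=y-\sigma(w)$ and $\|u\|\leq1/|\pi(w)|$.
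The homomorphism $a\mapsto\sigma(a)+\pi(a)u$ on $B'$ sends $w$ to $y$, and it is as close to $\sigma$ on
$E$ as we wish. Extending it to $A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By a {\em step} we mean a pair $(b,\lambda)$ such that $b=(\beta,\kappa)$ is $\lambda$-active at some
ordinal. By Theorem~\ref{thm:blocks}(a), every index $[mH_\alpha:N_b]$ is either $1$ or at least $\kappa$.
Thus, $\lambda\geq\kappa$ and $S_\omega(N_b)=N_b$.

{\em The order of the steps.} We well-order the steps as follows. Those whose block has level $\infty$
come first, and then all the others; within each of these two parts, $\lambda$ is non-decreasing. Ties in
the first part are broken arbitrarily. In the second part, for fixed $\lambda$, join $(b,\lambda)$ and
$(c,\lambda)$ by an edge if $b$ and $c$ are $\lambda$-active at a common ordinal. By
Theorem~\ref{thm:blocks}(b), each connected component of this graph has at most $\lambda^+$ vertices. We
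order each component in type at most $\lambda^+$, and list the components one after another. This order
has the following property:
\begin{quote}
$(*)$ If $b$ has level $\beta\neq\infty$ and is $\lambda$-active at $\alpha$, then there are at most
$\lambda$ blocks $c$ that are $\mu$-active at $\alpha$ for some step $(c,\mu)$ preceding $(b,\lambda)$.
\end{quote}
Indeed, there are countably many blocks of level $\infty$. Among the others, each $\mu<\lambda$ accounts
for at most $\mu^+\leq\lambda$ blocks, and $\mu=\lambda$ accounts only for predecessors of $(b,\lambda)$
in its own component.

{\em The inductive hypothesis.} We start with $\theta_b=0$ on $N_b$. At the step $(b,\lambda)$, we extend
$\theta_b$ from $S_\lambda(N_b)$ to $S_{\lambda^+}(N_b)$. At any stage of this recursion, let
$d_b(\alpha)\geq0$ generate the ideal of those $m$ for which $[mH_\alpha:N_b]$ is either $1$ or a
cardinal $\mu$ such that $(b,\mu)$ has already been performed. Then $d_b(\alpha)\mid e_b(\alpha)$, and
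$\theta_b$ is defined on $d_b(\alpha)H_\alpha$. Since $D_b$ is divisible, $d\,D_b[e]=D_b[e/d]$ whenever
$0\neq d\mid e$. Thus, we have homomorphisms
\[
\eta_\alpha\colon H_\alpha\longrightarrow\prod_b d_b(\alpha)\,D_b[e_b(\alpha)],\qquad
\eta_\alpha(a)=(\theta_b(d_b(\alpha)a))_b .
\]
We maintain the hypothesis that {\em each $\eta_\alpha$ has dense image}. Initially,
$d_b(\alpha)=e_b(\alpha)$ and the product is trivial. The hypothesis persists at limit stages, because
density is tested on finitely many coordinates, and each $d_b(\alpha)$ changes only finitely many times.
After all the steps, every $d_b(\alpha)$ equals $1$, and the hypothesis is the statement of the theorem.

{\em The step $(b,\lambda)$.} Put $A=S_{\lambda^+}(N_b)/N_b$ and $A_0=S_\lambda(N_b)/N_b$. By
Lemma~\ref{lem:finite}, they are as required in Lemma~\ref{lem:ext}. The step changes $\eta_\alpha$ only
if $b$ is $\lambda$-active at $\alpha$. Consider such an $\alpha$. Let $\eta_\alpha$ and $d_c(\alpha)$
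have their meaning before the step, and let $d'$ be the new value of $d_b(\alpha)$. Then
$[d'H_\alpha:N_b]=\lambda$ and $d_b(\alpha)=nd'$, where $n\geq0$ satisfies
\begin{equation}\label{eq:n}
[kd'H_\alpha:N_b]<\lambda\quad\Longleftrightarrow\quad n\mid k.
\end{equation}
For a finite set $F$ of blocks and an integer $t\geq1$, put
\[
W(\alpha,F,t)=\{a\in H_\alpha\mid\|\theta_c(d_c(\alpha)a)\|<1/t\text{ for every }c\in F\},
\]
and let $V(\alpha,F,t)$ be the image of $d'W(\alpha,F,t)$ in $A$. We check that Lemma~\ref{lem:ext}
applies to the pairs $(V(\alpha,F,t),n)$.

First, every $a\in H_\alpha$ is a sum of $2t$ elements of $W(\alpha,F,t)$. Indeed, by
Lemma~\ref{lem:D}(b), $\eta_\alpha(a)=z_1+\cdots+z_{2t}$, where the $z_i$ are elements of the product
whose coordinates have norm at most $1/(2t)$. For $i<2t$, use the hypothesis to pick $a_i\in H_\alpha$
such that $\eta_\alpha(a_i)$ is within $1/(4t^2)$ of $z_i$ on $F$, and put $a_{2t}=a-\sum_{i<2t}a_i$.
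Then all the $a_i$ lie in $W(\alpha,F,t)$. Consequently, $V=V(\alpha,F,t)$ satisfies
\[
|kV|\leq[kd'H_\alpha:N_b]\leq|kV|^{2t},
\]
and (\ref{eq:large}) follows from (\ref{eq:n}).

Second, there are at most $\lambda$ distinct pairs. Observe that a block $c$ with
$d_c(\alpha)=e_c(\alpha)$ can be removed from $F$ without changing $W(\alpha,F,t)$. If the level of $b$
is not $\infty$, then at most $\lambda$ ordinals $\alpha$ are involved by Theorem~\ref{thm:blocks}(b), and
for each of them at most $\lambda$ blocks $c$ matter by $(*)$. If the level of $b$ is $\infty$, then only
blocks of level $\infty$ matter, and so the data $F$, $t$, $d'$, $n$, $(d_c(\alpha))_{c\in F}$ take
countably many values. For fixed data, the sets $V(\alpha,F,t)\subseteq A$ decrease as $\alpha$
increases, and thus at most $|A|=\lambda$ of them are distinct.

Extend $\theta_b$ by Lemma~\ref{lem:ext}, and fix $\alpha$ as above. Let $C$ be the intersection, over
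all $F$ and $t$, of the closures of $\theta_b(d'W(\alpha,F,t))$. It is a subgroup of $D_b$. If $n=0$,
then $C=D_b$. If $n>0$, then
\[
\textstyle\frac nq\big(W(\alpha,F,2nt)-W(\alpha,F,2nt)\big)\subseteq W(\alpha,F,t)
\]
shows that $C$ contains $D_b[q]$ for each $q$ as in Lemma~\ref{lem:ext}(b). In both cases,
$D_b[n]\subseteq C$.

It remains to verify the hypothesis for $\alpha$. Let $(y_c)$ be a point of the new product, to be
approximated on a finite set $F\ni b$. Replacing $y_b$ by $ny_b$ gives a point of the old product; pick
$a\in H_\alpha$ such that $\eta_\alpha(a)$ is within $1/t$ of it on $F$. Then $w=y_b-\theta_b(d'a)$
satisfies $\|nw\|\leq1/t$. So there is $w'\in D_b[n]$ with $\|w-w'\|\leq2/t$: take $w'=w$ if $n=0$, and
otherwise $w'=w-u$, where $nu=nw$ and $u$ is given by Lemma~\ref{lem:D}(a). Since $w'\in C$, there is
$a'\in W(\alpha,F,t)$ such that $\|\theta_b(d'a')-w'\|<1/t$. The new image of $a+a'$ is within $3/t$ of
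$(y_c)$ on $F$. As $t$ is arbitrary, the proof is complete.
\end{proof}

\section{Topologies with a given von Neumann series}\label{sect:main}

In this section, we solve Problem~\ref{prob:all}:

\begin{theorem}\label{thm:main}
Let $\{H_\alpha\}$ be a chain in an abelian group $G$. There is a Hausdorff group topology $\tau$ on $G$
such that $\n^\alpha(G,\tau)=H_\alpha$ for every ordinal $\alpha$ if and only if the chain satisfies
{\rm(F)} and {\rm(C)}.
\end{theorem}

Dikranjan and Shakhmatov \cite{DS3} obtained topologies without non-zero continuous characters from
dense embeddings into powers of the Hartman--Mycielski group of step functions. We combine that idea
with the fact that $L$ contains the compact group of constants, on which characters abound.

\begin{lemma}\label{lem:disjoint}
Let $Y$ be a topological product of groups of the form $L[e]$. Then:
\begin{enumerate}
\item[\rm(a)] $Y$ has no non-zero continuous characters;
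\item[\rm(b)] if $K$ is a compact Hausdorff group, and $\Gamma$ is a closed subgroup of $K\times Y$ whose
projection to $Y$ is dense, then $\{0\}\times Y\subseteq\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to consider $Y=L[e]$. A continuous character $\chi$ satisfies $\|\chi\|\leq\frac14$ on a
ball around $0$, and so it vanishes on every subgroup contained in that ball. The functions supported in
a sufficiently short interval form such a subgroup, and these subgroups generate $L[e]$.

(b) Since $K$ is compact, the projection of $\Gamma$ is closed, and thus equal to $Y$. Put
$K_0=\{k\mid(k,0)\in\Gamma\}$. The image of $\Gamma$ in $(K/K_0)\times Y$ is closed, and it is the graph
of a homomorphism $Y\rightarrow K/K_0$. A map into a compact space with a closed graph is continuous. As
the characters of $K/K_0$ separate its points, this homomorphism is zero by (a). Hence,
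$\Gamma=K_0\times Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Corollary~\ref{cor:nec}. Suppose that the chain is admissible, and keep the notation of
Theorems~\ref{thm:blocks} and~\ref{thm:dense}. For each block $b=(\beta,\kappa)$, we choose a
homomorphism $\psi_b\colon G\rightarrow\T^{2^\kappa}\subseteq L^{2^\kappa}$ that vanishes on $N_b^+$,
such that
\begin{equation}\label{eq:sep}
\psi_b(x)+\theta_b(x)\neq0\qquad\text{whenever }x\in Q_b\setminus N_b^+\text{ and }v(x)=\beta.
\end{equation}
If $\beta\neq\infty$, then $\theta_b$ vanishes on $H_\beta$, and it is enough to make $\psi_b$ injective
on the image of $Q_b$ in $G/N_b^+$. This is possible by Theorem~\ref{thm:blocks}(c), because
$\T^{2^\kappa}$ is divisible, and its torsion-free rank and all its $p$-ranks equal $2^{2^\kappa}$. If
$\beta=\infty$, then $|Q_b|\leq\kappa$, and we assign a separate coordinate to each
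$x\in Q_b\setminus N_b^+$. If $\theta_b(x)$ vanishes in that coordinate, we take there a character of
$G/N_b^+$ that is non-zero at $x$. All other coordinates of $\psi_b$ are taken to be zero.

Let $\rho\colon G\rightarrow\T^J$ be a homomorphism with kernel $H_1$, for a suitable set $J$. Consider
the following groups, with their product topologies, where $b=(\beta,\kappa)$ runs over the blocks:
\[
X=\T^J\times\prod_bL^{2^\kappa},\qquad K=\T^J\times\prod_b\T^{2^\kappa},\qquad
Y_\alpha=\{0\}\times\prod_bL[e_b(\alpha)]^{2^\kappa}.
\]
Put $\psi=(\rho,(\psi_b))$, $\theta=(0,(\theta_b))$, and $\varphi=\psi+\theta\colon G\rightarrow X$. By
(\ref{eq:sep}) and Theorem~\ref{thm:blocks}(d), $\varphi$ is injective. Let $\tau$ be the topology that
it induces on $G$. By transfinite induction, it suffices to show that $\n(H_\alpha,\tau)=H_{\alpha+1}$
for every $\alpha$.

Let $x\in H_\alpha\setminus H_{\alpha+1}$. If $\alpha=0$, then a coordinate of $\rho$ is a continuous
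character that is non-zero at $x$. Otherwise, $x\in Q_b\setminus N_b^+$ for a block $b$ of level
$\alpha$. On $H_\alpha$, the continuous homomorphism $\psi_b+\theta_b$ coincides with $\psi_b$. So its
coordinates are continuous characters of $H_\alpha$, and one of them is non-zero at $x$. Therefore,
$\n(H_\alpha,\tau)\subseteq H_{\alpha+1}$.

By Theorem~\ref{thm:dense} and Lemma~\ref{lem:D}(c), $\theta(H_\alpha)$ is a dense subgroup of
$Y_\alpha$. By Lemma~\ref{lem:disjoint}(b), the closure of $\{(\psi(a),\theta(a))\mid a\in H_\alpha\}$ in
$K\times Y_\alpha$ contains $\{0\}\times Y_\alpha$. Adding the two components, we obtain the second
inclusion in
\begin{equation}\label{eq:sandwich}
\varphi(H_{\alpha+1})\subseteq Y_\alpha\subseteq\overline{\varphi(H_\alpha)}.
\end{equation}
The first holds because $\rho$ vanishes on $H_{\alpha+1}$, and both $\psi_b$ and $\theta_b$ vanish on
$e_b(\alpha)H_{\alpha+1}\subseteq N_b^+$. A continuous character of $\varphi(H_\alpha)$ extends
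continuously to its closure, and the extension vanishes on $Y_\alpha$ by Lemma~\ref{lem:disjoint}(a).
Hence, by (\ref{eq:sandwich}), $H_{\alpha+1}\subseteq\n(H_\alpha,\tau)$.
\end{proof}

\begin{example}
Let $B$ be any abelian group, and consider the chain $\Z\oplus B\supseteq B\supseteq\{0\}$. It satisfies
(F), while (C) reduces to $|B|\leq2^{\mathfrak c}$. Thus, $G=\Z\oplus B$ admits a Hausdorff group
topology with $\n(G)=B$ and $\n(\n(G))=\{0\}$ if and only if $|B|\leq2^{\mathfrak c}$. In particular, (C)
does not follow from (F). By \cite{DS3}, there is no such restriction if only $\n(G)$ is prescribed.
\end{example}

\begin{remark}\label{rem:DS}
Let $H$ be a subgroup of $G$ such that $mH=\{0\}$ whenever $mG$ is finite. Let $e\geq0$ generate the
ideal of those $m$ for which $mH$ is finite, and put $H_1=H$ and $H_\alpha=H[e]$ for $\alpha\geq2$. Then
$H[e]$ has finite index in $H$. If $[mG:H]$ is finite, then so is $emG$, and thus $mH\subseteq H[e]$.
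These two facts imply that the chain is admissible, and Theorem~\ref{thm:main} gives a Hausdorff group
topology with radical $H$. This is the realization theorem of \cite{DS3}.
\end{remark}

\section{{\itshape T}-sequences and the length of the series}\label{sect:T}

We now turn to Problem~\ref{prob:T}.

\begin{theorem}\label{thm:T}
Let $\{H_\alpha\}$ be a chain in an abelian group $G$. There is a $T$-sequence $\{u_k\}$ in $G$ such that
$\n^\alpha(G\{u_k\})=H_\alpha$ for every ordinal $\alpha$ if and only if $H_1$ is countable and the chain
satisfies {\rm(F)}.
\end{theorem}

The sequence is assembled from finite sets supplied by compactness, a device familiar from the theory of
characterized subgroups (cf.~\cite{DK}).

\begin{proof}
If a subgroup $G_0\subseteq G$ contains a $T$-sequence $\{u_k\}$, then $G_0\{u_k\}$ is an open subgroup
of $G\{u_k\}$. By Proposition~\ref{prop:index}(a), their von Neumann series agree for $\alpha\geq1$.
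Taking for $G_0$ the subgroup generated by the $u_k$, we see that $\n(G\{u_k\})$ is countable. Together
with Corollary~\ref{cor:nec}, this proves necessity.

Conversely, suppose that $H_1$ is countable and (F) holds. There are countably many distinct groups
$H_\beta$, and so there is a countable subgroup $G_0\supseteq H_1$ such that $[mG_0:H_\beta]$ is infinite
whenever $[mG:H_\beta]$ is. Replacing $H_0$ by $G_0$ preserves (F). Thus, we may assume that $G$ is
countable, in which case (C) follows from (F).

Let $\varphi$ and $\tau$ be as in the proof of Theorem~\ref{thm:main}. For each $x\neq0$, retain one
coordinate of $\varphi$ (with values in $\T$ or $L$) that is non-zero at $x$. If $v(x)\neq\infty$, we
choose it, as in that proof, so that it restricts to a character of $H_{v(x)}$. These countably many
coordinates define a metrizable group topology $\sigma\subseteq\tau$ with
$\n(H_\alpha,\sigma)\subseteq H_{\alpha+1}$ for all $\alpha$. Equality holds, because $\sigma$ is coarser
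than $\tau$.

The length $\ell$ of the series is countable. Let $\{(\alpha_k,h_k)\}_{k\geq1}$ list all pairs
$(\alpha,h)$ with $\alpha\leq\ell$ and $h\in H_{\alpha+1}$, each infinitely often, and let $\{U_k\}$ be a
decreasing base at $0$ for $\sigma$. A homomorphism $\chi\colon H_{\alpha_k}\rightarrow\T$ with
$\|\chi\|\leq\frac14$ on $U_k\cap H_{\alpha_k}$ is $\sigma$-continuous, and so $\chi(h_k)=0$. Since
$\hom(H_{\alpha_k},\T)$ is compact, there is a non-empty finite set $E_k\subseteq U_k\cap H_{\alpha_k}$
such that every $\chi\in\hom(H_{\alpha_k},\T)$ satisfies
\begin{equation}\label{eq:Ek}
\|\chi\|\leq\tfrac14\text{ on }E_k\quad\Longrightarrow\quad\|\chi(h_k)\|<1/k.
\end{equation}
Let $\{u_k\}$ list the elements of $E_1,E_2,\ldots$ in turn. It converges to $0$ in $\sigma$. So it is a
$T$-sequence, and the topology $\tau'$ of $G\{u_k\}$ is finer than $\sigma$. In particular,
$\n(H_\alpha,\tau')\subseteq H_{\alpha+1}$. If $\alpha\leq\ell$ and $\chi$ is a $\tau'$-continuous
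character of $H_\alpha$, then $\|\chi\|\leq\frac14$ on $E_k$ for all large $k$ with $\alpha_k=\alpha$. By
(\ref{eq:Ek}), $\chi$ vanishes on $H_{\alpha+1}$. Hence, $\n(H_\alpha,\tau')=H_{\alpha+1}$ for every
$\alpha$.
\end{proof}

The chain $\Z(p^\infty)\supseteq\langle x\rangle\supseteq\{0\}$ satisfies (F) for every prime $p$, and so
Theorem~\ref{thm:T} contains the statement of Example~\ref{ex:Luk}. It also answers the second question
of Luk\'acs, along with its version for arbitrary topologies posed in \cite{Gab1}. The cases of $\Z$ and
of groups that are not torsion-free are due to Gabriyelyan \cite{Gab1}.

\begin{corollary}
For an abelian group $G$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\n(\n(G\{u_k\}))\neq\n(G\{u_k\})$ for some $T$-sequence $\{u_k\}$;
\item[\rm(ii)] $\n(\n(G,\tau))\neq\n(G,\tau)$ for some Hausdorff group topology $\tau$;
\item[\rm(iii)] $G$ is infinite and not isomorphic to $\Z$.
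\end{enumerate}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii): If $G$ is finite or cyclic, then its radical is either zero or of finite index,
and so it is equal to its own radical by (F).

(iii) $\Rightarrow$ (i): By Theorem~\ref{thm:T}, applied with $H_2=\{0\}$, it suffices to find a non-zero
cyclic subgroup $H_1$ such that $mH_1=\{0\}$ whenever $[mG:H_1]$ is finite. If $G$ is torsion-free, any
such subgroup will do: if $[mG:H_1]$ were finite for some $m\neq0$, then $G\cong mG$ would be cyclic.
Otherwise, take $H_1$ of prime order $p$. If $G$ is unbounded, then $mG$ is infinite for every $m\neq0$.
If $G$ is bounded, choose $p$ so that the $p$-component of $G$ is infinite; then $mG$ is finite only if
$p\mid m$.
\end{proof}

The length of a von Neumann series on $G$ is clearly less than $|G|^+$, and it is countable for
topologies determined by $T$-sequences. For most groups, these bounds are exact.

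\begin{corollary}\label{cor:length}
Let $G$ be an abelian group that contains a direct sum of infinitely many non-zero groups (for instance,
any uncountable one). Then every ordinal $0<\ell<|G|^+$ is the length of the von Neumann series of a
Hausdorff group topology on $G$. If $\ell$ is countable, the topology can be chosen to be determined by a
$T$-sequence.
\end{corollary}

\begin{proof}
The group $G$ contains a direct sum of $\kappa=|G|$ cyclic groups of prime or infinite order. We select
distinct summands $C_{\gamma,i}$ for $\gamma<\ell$ and $i<\omega$. If $\kappa$ of the summands have the
same order, we select among these. Otherwise, summands of arbitrarily large prime order remain after the
removal of any fewer than $\kappa$, and a recursion of length at most $\kappa$ yields $C_{\gamma,i}$ of
prime order greater than $i$. Put $A_\gamma=\bigoplus_iC_{\gamma,i}$ and
$H_\alpha=\bigoplus_{\alpha\leq\gamma<\ell}A_\gamma$.

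For each $m$, the groups $mA_\gamma$ are either all zero or all infinite. So $\{H_\alpha\}$, as a chain
in $H_0$, satisfies (F). It also satisfies (C), because each $H_\beta/H_{\beta+1}$ is countable. Apply
Theorem~\ref{thm:main} or Theorem~\ref{thm:T} to it, and declare $H_0$ open in $G$. By
Proposition~\ref{prop:index}(a), the resulting series has length $\ell$.
\end{proof}

\begin{example}
Long series occur on groups of rank one as well. Let $\ell>0$ be countable, and pick distinct primes
$p_\gamma$ for $\gamma<\ell$. Put $H_0=\Q$, and for $\alpha\geq1$ let $H_\alpha$ be the additive group of
the ring $\Z[1/p_\gamma\mid\alpha\leq\gamma<\ell]$; thus, $H_\alpha=\Z$ for $\alpha\geq\ell$. For
$m\neq0$, the index $[mH_\alpha:H_\beta]$ is finite only if $H_\alpha\subseteq H_\beta$, and then
$H_{\alpha+1}\subseteq H_{\beta+1}$. So (F) holds, as it does for the constant chain. By
Theorem~\ref{thm:T}, every countable ordinal is the length of the von Neumann series of $\Q\{u_k\}$ for
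some $T$-sequence $\{u_k\}$.
\end{example}

The proof of Theorem~\ref{thm:T} shows that on a countable group, every admissible chain is realized by
a metrizable topology. This suggests one further problem:

\begin{problem}
Which admissible chains in uncountable abelian groups are the von Neumann series of metrizable group
topologies?
\end{problem}

\end{document}
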